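\documentclass[journal]{IEEEtran}
\usepackage{cite}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bfg}{\mathbf{g}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\card}[1]{\lvert#1\rvert}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\Csp}{C_{\textnormal{Sp}}}
\newcommand{\Ceo}{C_{\textnormal{0-u}}}

\begin{document}

\title{The Zero-Undetected-Error Capacity Has No Finite-Letter Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A single-letter formula for the zero-undetected-error capacity of discrete
memoryless channels has been missing since the quantity was introduced around
1970. We prove that none exists, even if the formula may use any fixed number of
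channel uses, any auxiliary variables of bounded cardinality, and the Sperner
capacity of the channel. The proof exhibits channels on fixed alphabets that
depend on a real parameter and whose capacity, in a low-noise limit, reveals
whether the parameter is an integer.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{W}{hen} undetected errors are forbidden, a receiver can do no
better than to list the messages whose codewords can lead to the received
sequence, and to erase unless the list has a single entry. The supremum of the
rates at which the maximal probability of such an erasure can be made to vanish
is the zero-undetected-error (z.u.e.) capacity~$\Ceo$.

For discrete memoryless channels (DMCs) this quantity goes back to
Forney~\cite{forney} and to Pinsker and Sheverdyaev~\cite{pinsker}. Every known
expression for it that is valid for all DMCs contains a limit over the
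blocklength, and the basic problem is to replace this limit by something like
Shannon's formula. We show that this cannot be done, not even for channels that
are almost noiseless.

We write $W(y|x)$ for the transition probabilities of a DMC with finite
alphabets $\set{X}$ and $\set{Y}$, and we call the set of pairs $(x,y)$ with
$W(y|x)>0$ its support. Logarithms are to the base~$e$. Following~\cite{bls}, we
speak of an $\varepsilon$-noise channel if $\set{X}\subseteq\set{Y}$ and
$W(x|x)\geq 1-\varepsilon$ for every input~$x$. Bunte, Lapidoth, and
Samorodnitsky~\cite{bls} proved the conjecture of Ahlswede, Cai, and
Zhang~\cite{acz} that, among the $\varepsilon$-noise channels of a given support,
\begin{equation}
\label{eq:bls}
\lim_{\varepsilon\to 0}\Ceo=\Csp.
\end{equation}
Here $\Csp$ is the Sperner capacity~\cite{gkv92}, a number that is determined by
the support but is in general unknown. One might hope that numbers of this kind
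are the only obstacle, so that with finitely many of them as constants one could
write $\Ceo$ as a function of the transition probabilities. Our notion of a
formula is wide enough to allow this.

Call a subset of $\mathbb{R}^k$ \emph{definable} if it is described by a finite
expression that is built from real variables, arbitrary real constants, the
symbols $+$, $\times$, $\exp$, $=$, and~$<$, the logical connectives, and the
quantifiers ``for all'' and ``there exists'' over real numbers. A function is
definable if its graph is. Once the alphabets are fixed, a channel is a point of
$\mathbb{R}^{\card{\set{X}}\card{\set{Y}}}$, and by a \emph{finite-letter
formula} we mean a definable function of this point.

This class contains every expression that is obtained from entropies, mutual
informations, and R\'enyi divergences of a fixed number of channel uses, and of
auxiliary random variables of bounded cardinalities, by finitely many nested
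suprema and infima. The optimizations may be subject to Markov conditions,
conditions on supports, and inequalities between such expressions. The number of
channel uses, the cardinality bounds, the constants, and the shape of the
expression may all depend in an arbitrary way on the alphabets and on the support
of the channel.

The following theorem is the main result of this paper.

\begin{theorem}
\label{thm:integer}
There are alphabets $\set{X}\subset\set{Y}$ with $\card{\set{X}}=3840$ and
$\card{\set{Y}}=4680$, and there are channels $W_{t,\delta}$ on them, indexed by
real numbers $t>5$ and $0<\delta<1$ and all of the same support, with the
following properties.
\begin{enumerate}
\item The transition probabilities are definable functions of $(t,\delta)$, and
$W_{t,\delta}(x|x)\to 1$ for every $x\in\set{X}$ as $(t,\delta)\to(\infty,0)$.
\item For every $t>5$,
\begin{equation}
\label{eq:main}
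\lim_{\delta\to 0}\Ceo(W_{t,\delta})\geq\log\frac{32(t+1)}{t+3},
\end{equation}
with equality if, and only if, $t$ is an integer.
\end{enumerate}
\end{theorem}

By Wilkie's theorem~\cite{wilkie}, the real exponential field is o-minimal: every
definable subset of $\mathbb{R}$ is a finite union of points and intervals. This
leads to the statement in the title.

\begin{theorem}
\label{thm:noformula}
Let $0<\varepsilon<1$. No finite-letter formula agrees with $\Ceo$ on all the
$\varepsilon$-noise channels that have the alphabets and the support in
Theorem~\ref{thm:integer}. In particular, none agrees with $\Ceo$ on all DMCs
with these alphabets.
\end{theorem}

\begin{proof}
There is a $t_0$ such that $W_{t,\delta}$ is an $\varepsilon$-noise channel for
all $t>t_0$ and all sufficiently small~$\delta$. Limits can be expressed with
quantifiers, so a formula would make definable the set of those $t>t_0$ for
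which~\eqref{eq:main} is an equality. This set consists of the integers larger
than~$t_0$, in contradiction to Wilkie's theorem.
\end{proof}

Theorem~\ref{thm:integer} is proved in Section~\ref{sec:proof}. The reason why
integers should matter is the following. The limit in~\eqref{eq:main} is the
Sperner capacity of a fixed directed graph with vertex weights that depend
on~$t$. For integer~$t$ these weights are proportional to the dimensions of
certain vector spaces, and a rank argument shows that no code beats the obvious
one. For other~$t$ they are not: genuine dimensions would satisfy
\begin{equation}
\label{eq:key}
\frac{t(t+1)}{2}-st+\binom{s}{2}\geq 0,\quad s=2,3,\ldots,
\end{equation}
and the left-hand side equals $(t-s)(t-s+1)/2$, which is negative when
$s-1<t<s$. By itself this only says that one upper bound is no longer available.
The main work is to turn a violation of~\eqref{eq:key} into a better code.

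The proof has three parts. In Section~\ref{sec:channel} we realize the Sperner
capacity of a graph with real weights as a low-noise limit of~$\Ceo$. In
Section~\ref{sec:graphs} we show that if multiplying a graph by the powers of a
certain six-vertex graph never yields a gain, then its weights obey a chain rule
of the kind that dimensions obey. In Section~\ref{sec:proof} we specify the graph
and apply this chain rule on an $s\times s$ grid to obtain~\eqref{eq:key}.

\section{Background}
\label{sec:background}

We first recall what is known about formulas for~$\Ceo$. Let $P$ be a
distribution on~$\set{X}^n$, let $\bfY$ be the output of the channel when the
input is drawn from~$P$, and let $\set{X}^n(\bfy)$ be the set of input sequences
that can produce~$\bfy$. Forney's bound~\cite{forney}, applied to $n$ channel
uses, reads
\begin{equation}
\label{eq:forney}
\Ceo\geq\frac{1}{n}\,\mathbb{E}\biggl[\log\frac{1}{P(\set{X}^n(\bfY))}\biggr].
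\end{equation}
Constant-composition codes give a better bound~\cite{telatar,cn,acz}. When
optimized over~$P$, both bounds converge to $\Ceo$ as $n$
grows~\cite{cn,acz,bls}. For fixed~$n$ both are finite-letter formulas, so by
Theorem~\ref{thm:noformula} no $n$ that depends only on the support makes them
tight. The same goes for every other bound of this form, upper or lower.

There are several positive results for special channels. The z.u.e.\ capacity
coincides with the Shannon capacity when the support, viewed as a bipartite
graph, has no cycles~\cite{pinsker}, and more generally when $W(y|x)$ is on its
support the product of a function of~$x$ and a function of~$y$~\cite{cn}.
Channels with two inputs can be reduced to the first of these cases~\cite{bls}.
With feedback there is a single-letter formula for every
DMC~\cite{nakiboglu,bl}.

The question of what should count as a single-letter characterization was raised
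by K\"orner~\cite{korner}. Negative results are known for channels with
memory~\cite{elkouss,agarwal,boche}. The closest of these to ours is that of
Agarwal~\cite{agarwal}, who also treats formulas as first-order statements about
real numbers, and who excludes a class of them for Markov channels by means of an
undecidability result. Some restriction on the auxiliary variables is necessary
in results of this kind: Li~\cite{li} showed that first-order formulas in which
their alphabets are unbounded can describe the capacity regions of a large class
of networks.

Our proof draws on several earlier ideas. The upper bound for integer~$t$ is the
rank bound of Haemers~\cite{haemers}, in a version with subspaces
(cf.~\cite{bukh}) and for directed graphs (cf.~\cite{calderbank,blokhuis}). The
six-vertex graph comes from the three lines in the binary plane, i.e., from the
matroid~$U_{2,3}$. Las Vergnas~\cite{lasvergnas} found that a matroid need not
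have a tensor product with~$U_{2,3}$, and B\'erczi \emph{et al.}~\cite{berczi}
proved that a connected matroid has iterated tensor products with $U_{2,3}$ of
all orders exactly when it is representable over a skew field. Testing for
linearity with powers of $U_{2,3}$ is their idea. Their hypothesis, however, is
the existence of a submodular rank function on the product. Ours is only that
there is no large code, and we have to construct the codes directly.

Sequences of inequalities with coefficients $1$, $s$, and $\binom{s}{2}$ appear
in Mat\'u\v{s}'s proof that there are infinitely many independent information
inequalities~\cite{matus}. That the dimensions of a fixed number of subspaces
also satisfy infinitely many independent inequalities was shown recently
in~\cite{cones}. We do not claim this phenomenon as new, but we use a
configuration of our own, because on fixed alphabets we can only realize weights
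of bounded ratio. Finally, the way in which we glue copies of a configuration is
modeled on the copy argument of Zhang and Yeung~\cite{zy} and on the chase
procedure for functional dependencies~\cite{chase}.

\section{A Weighted Low-Noise Limit for $\Ceo$}
\label{sec:channel}

The limit in~\eqref{eq:bls} takes only finitely many values on given alphabets.
In this section we derive a variant of it that depends on real parameters.

All graphs are finite, directed, and free of loops. The strong power $G^n$ of a
graph~$G$ has an edge from $\bfg$ to $\bfg'\neq\bfg$ if in each position~$j$
either $g_j=g'_j$ or $G$ has an edge from $g_j$ to~$g'_j$. A \emph{chain} is a
sequence of distinct vertices with no edge from an earlier to a later one. The
sets that can be ordered into a chain are thus those that induce acyclic
subgraphs.

Let $w$ assign a positive weight to each vertex of~$G$. The weight of a vertex of
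$G^n$ is the product of the weights of its components, and the weight of a set or
a chain is the sum of the weights of its members. With $\rho(G^n,w)$ denoting the
largest weight of a chain in~$G^n$, we define
\begin{equation}
\label{eq:sigma}
\Sigma(G,w)=\sup_{n\geq 1}\frac{1}{n}\log\rho(G^n,w).
\end{equation}
For $w\equiv 1$ this is the Sperner capacity of~$G$~\cite[Section~IV]{bls}.
Multiplying all the weights by~$c$ adds $\log c$ to $\Sigma(G,w)$.

Suppose now that
\begin{equation}
\label{eq:qtheta}
w(g)=q(g)^{\theta(g)}
\end{equation}
for every vertex~$g$, where $q(g)\geq 2$ is an integer and $0<\theta(g)<1$. For
$0<\delta<1$ we define a channel~$W_\delta$. Its inputs are the pairs $(g,u)$
with $1\leq u\leq q(g)$, and its outputs are the pairs $(g,u)$ with
$0\leq u\leq q(g)$. A channel use is \emph{faulty} with probability~$\delta$,
whatever the input. On input $(g,u)$ the channel acts as follows.
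\begin{itemize}
\item If the use is not faulty, the output is $(g,u)$ with
probability~$\theta(g)$ and $(g,0)$ otherwise.
\item If it is faulty, the output is uniform over the set that consists of
$(g,u)$ and of all the outputs $(g',u')$ for which there is an edge from $g$
to~$g'$.
\end{itemize}
Hence $(g,u)$ can produce $(g',u')$ if, and only if, either $g'=g$ and
$u'\in\{0,u\}$, or there is an edge from $g$ to~$g'$. In particular, the support
depends neither on $\theta$ nor on~$\delta$.

\begin{theorem}
\label{thm:weighted}
For these channels,
\begin{equation}
\lim_{\delta\to 0}\Ceo(W_\delta)=\Sigma(G,w).
\end{equation}
\end{theorem}

\begin{proof}
The lower bound is a weighted form of arguments in~\cite{bls}. Let $\Gamma$ be a
chain in~$G^n$, with its members numbered $1,\ldots,L$ in order. Classify the
concatenations of $k$ members of~$\Gamma$ by the sum of their numbers. Some
class~$\set{S}$ has weight
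\begin{equation}
\label{eq:class}
w(\set{S})\geq\frac{w(\Gamma)^k}{kL}.
\end{equation}
If $\bfg'$ and $\bfg$ are distinct words in~$\set{S}$, then in one of the $k$
blocks $\bfg'$ has the smaller number. So there is no edge from $\bfg'$
to~$\bfg$, and an input whose vertex word is $\bfg'$ cannot produce an output
whose vertex word is~$\bfg$.

Let $P$ choose $\bfg\in\set{S}$ with probability $w(\bfg)/w(\set{S})$ and then
choose the symbols $u_j\in\{1,\ldots,q(g_j)\}$ independently and uniformly.
Suppose that no use is faulty, and let $I$ be the set of positions at which $u_j$
is delivered. Then
\begin{equation}
\log\frac{1}{P(\set{X}^{nk}(\bfY))}
=\log\frac{w(\set{S})}{w(\bfg)}+\sum_{j\in I}\log q(g_j).
\end{equation}
By~\eqref{eq:qtheta}, the last sum has conditional mean $\log w(\bfg)$. The
left-hand side is nonnegative also when there are faults, so~\eqref{eq:forney}
gives
\begin{equation}
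\Ceo(W_\delta)\geq(1-\delta)^{nk}\,\frac{1}{nk}\log w(\set{S}).
\end{equation}
Let $\delta\to 0$, use~\eqref{eq:class} and let $k\to\infty$, and then take the
supremum over $\Gamma$ and~$n$. This shows that the limit inferior is at least
$\Sigma(G,w)$.

For the other direction we prove that
\begin{equation}
\label{eq:upper}
\Ceo(W_\delta)\leq\Sigma(G,w)+\delta\log\card{\set{X}}.
\end{equation}
Consider a code of blocklength~$n$ with $M$ messages, each of which is erased
with probability at most~$1/4$. We extract a chain from it at random. Draw the
following objects independently: a set $J\subseteq\{1,\ldots,n\}$ that contains
each position independently with probability~$\delta$; a uniform symbol
$Z_j\in\set{X}$ for each position~$j$; and, for each position~$j$ and vertex~$g$,
a number $T(j,g)$ that is zero with probability $1-\theta(g)$ and is otherwise
uniform over $\{1,\ldots,q(g)\}$. A message whose codeword has the components
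$x_j=(g_j,u_j)$ is \emph{selected} if
\begin{enumerate}
\item[(a)] $x_j=Z_j$ for all $j\in J$;
\item[(b)] $T(j,g_j)\in\{0,u_j\}$ for all $j\notin J$; and
\item[(c)] some output $\bfy$ with $y_j=(g_j,T(j,g_j))$ for all $j\notin J$ can
be produced by this message and by no other.
\end{enumerate}

Take two distinct selected messages, with components $x_j=(g_j,u_j)$ and
$x'_j=(g'_j,u'_j)$, and let $\bfy$ be as in~(c) for the first. There is a
position~$j$ at which $x'_j$ cannot produce~$y_j$. By~(a) it lies outside~$J$,
and by~(b) we have $g'_j\neq g_j$. Moreover, there is no edge from $g'_j$
to~$g_j$. The vertex words of the selected messages, restricted to the complement
of~$J$, are therefore distinct and form a chain in any order. Since
$\Sigma(G,w)\geq 0$, it follows that
\begin{equation}
\label{eq:selected}
\sum_{\text{selected}}\;\prod_{j\notin J}w(g_j)\leq e^{n\Sigma(G,w)}.
\end{equation}

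Now fix a message and some $\eta>0$. Let $I$ be the set of $j\notin J$ with
$T(j,g_j)\neq 0$. We simulate the transmission of the message by declaring the
uses in~$J$ faulty, drawing their outputs independently of everything else, and
delivering $u_j$ at a position outside~$J$ exactly when $j\in I$. Let $\set{E}$
be the event that the decoder does not erase, that
$\card{J}\leq(\delta+\eta)n$, and that
\begin{equation}
\label{eq:typical}
\sum_{j\in I}\log q(g_j)-\sum_{j\notin J}\log w(g_j)\leq\eta n.
\end{equation}
The left-hand side of~\eqref{eq:typical} is a sum of $n$ independent bounded
variables of mean zero. By Chebyshev's inequality, $\Pr(\set{E})\geq 1/2$ once
$n$ exceeds a threshold that does not depend on the message.

The event $\set{E}$ is determined by $J$, $I$, and the faulty outputs. Given
these, the probability that $Z_j=x_j$ on~$J$ and $T(j,g_j)=u_j$ on~$I$ is
$\card{\set{X}}^{-\card{J}}\prod_{j\in I}q(g_j)^{-1}$. If this happens together
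with~$\set{E}$, then the message is selected. Taking the expectation
of~\eqref{eq:selected} thus yields
\begin{equation}
\frac{M}{2}\,\card{\set{X}}^{-(\delta+\eta)n}e^{-\eta n}\leq e^{n\Sigma(G,w)}.
\end{equation}
Letting $n\to\infty$ and then $\eta\to 0$ proves~\eqref{eq:upper}.
\end{proof}

\section{Graph-Theoretic Preliminaries}
\label{sec:graphs}

We describe weighted graphs in a way that imitates vectors and linear maps. A
\emph{system}~$\sA$ has a finite set $\Pi$ of \emph{points} and a finite set of
\emph{letters}. Each letter~$\ell$ has a point $\pi(\ell)\in\Pi$, a \emph{kernel}
$\kappa(\ell)\subseteq\Pi\setminus\{\pi(\ell)\}$, and a weight $w(\ell)>0$. The
graph of the system has the letters as its vertices, with an edge from $\ell$ to
$\ell'\neq\ell$ when $\pi(\ell)\notin\kappa(\ell')$. A sequence
$\ell_1,\ldots,\ell_m$ is therefore a chain if, and only if,
\begin{equation}
\label{eq:chain}
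\pi(\ell_i)\in\kappa(\ell_j)\quad\text{whenever $i<j$.}
\end{equation}
The empty chain is allowed. A system also comes with a number $r(\sA)>0$, its
\emph{rank}, which must be the weight of some chain. A chain of this weight is a
\emph{basis}. The system is \emph{tight} if no chain is heavier than a basis.

The product $\sA\times\sA'$ has the point set $\Pi\times\Pi'$ and the rank
$r(\sA)r(\sA')$. Its letters are the pairs $(\ell,\ell')$, with point
$(\pi(\ell),\pi(\ell'))$, weight $w(\ell)w(\ell')$, and kernel
\begin{equation}
\bigl(\kappa(\ell)\times\Pi'\bigr)\cup\bigl(\Pi\times\kappa(\ell')\bigr).
\end{equation}
Up to renaming, this product is commutative and associative, and the graph of
$\sA^n$ is the $n$-th strong power of the graph of~$\sA$. The product
$\Gamma\times\Gamma'$ of two chains, ordered lexicographically, is a chain of
weight $w(\Gamma)w(\Gamma')$. Consequently, a product of bases is a basis, and
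each factor of a tight product is tight. Writing $\Sigma(\sA)$ for the
quantity~\eqref{eq:sigma} of the graph of~$\sA$, we have
\begin{equation}
\label{eq:trivial}
\Sigma(\sA)\geq\log r(\sA),
\end{equation}
with equality if, and only if, all the powers of $\sA$ are tight.

A \emph{representation} of $\sA$ consists of a vector space $V$ of
dimension~$r(\sA)$ over the binary field and of a subspace $V(z)$ for each
point~$z$, subject to the following condition: for each letter~$\ell$, the image
of $V(\pi(\ell))$ in $V/N_\ell$ has dimension at least~$w(\ell)$, where $N_\ell$
is the sum of the subspaces $V(z)$ with $z\in\kappa(\ell)$. In this language the
rank bound takes the following form.

\begin{proposition}
\label{prop:rank}
A system that has a representation is tight. If two systems have
representations, then so does their product.
\end{proposition}

\begin{proof}
Given a chain $\ell_1,\ldots,\ell_m$, let $U_j$ be the sum of the subspaces
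$V(\pi(\ell_i))$ with $i\leq j$. By~\eqref{eq:chain} we have
$U_{j-1}\subseteq N_{\ell_j}$, so $\dim U_j-\dim U_{j-1}\geq w(\ell_j)$. Summing
over~$j$ proves the first claim.

For the second, assign to $(z,z')$ the subspace $V(z)\otimes V'(z')$ of
$V\otimes V'$. The natural map onto $(V/N_\ell)\otimes(V'/N_{\ell'})$ annihilates
$N_{(\ell,\ell')}$, and it takes $V(\pi(\ell))\otimes V'(\pi(\ell'))$ to a space
of dimension at least $w(\ell)w(\ell')$.
\end{proof}

For $h\geq 2$ let $\sK_h$ be the following system of rank~$h$. Its points are the
two-element subsets of $\{0,\ldots,h\}$. For each ordered pair of distinct
elements $i,j$ it has a letter $[i,j]$ of weight one, whose point is $\{i,j\}$
and whose kernel consists of the points that do not contain~$j$. For any
fixed~$i$, the $h$ letters $[i,j]$ form a basis in any order. The system $\sK_2$
has six letters, and it is represented by assigning to its three points the three
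one-dimensional subspaces of the binary plane.

We call $\sA$ \emph{stable} if $\sA\times\sK_2^{\,n}$ is tight for
every~$n\geq 1$. A stable system is itself tight. Two facts about stable systems
carry the proof of Theorem~\ref{thm:integer}. According to the first, the single
system $\sK_2$ is as strong a test as all the $\sK_h$ together.

\begin{theorem}
\label{thm:stable}
If $\sA$ is stable, then so is $\sA\times\sK_h$ for every $h\geq 2$.
\end{theorem}

See Appendix~\ref{app:stable} for the proof.

The second fact is a chain rule. Let $S$ be a set of points and let $z$ be a
point. We say that $S\vdash z$ is a \emph{rule of cost~$\gamma$} if there are a
chain~$\Lambda$ whose points all lie in~$S$ and a chain~$\Upsilon$ whose kernels
all contain $S\cup\{z\}$ such that
\begin{equation}
\label{eq:rule}
w(\Lambda)+w(\Upsilon)=r(\sA)-\gamma.
\end{equation}
We call them the inner and the outer chain of the rule. In a representation they
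would certify that adding $z$ to~$S$ raises the dimension by at most~$\gamma$. A
\emph{derivation} is a sequence of $m\geq 2$ distinct points $z_1,\ldots,z_m$
together with rules $S_i\vdash z_i$ for which
$S_i\subseteq\{z_1,\ldots,z_{i-1}\}$. Its cost is the sum of the costs of these
rules.

\begin{theorem}
\label{thm:chainrule}
In a stable system, the cost of a derivation is at least the weight of any chain
whose points all occur in the derivation.
\end{theorem}

See Appendix~\ref{app:chainrule} for the proof.

We shall apply Theorem~\ref{thm:chainrule} to $\sA\times\sK_h$, where the
following rules are available.

\begin{proposition}
\label{prop:rules}
Let $i,j,k$ be distinct elements of $\{0,\ldots,h\}$.
\begin{enumerate}
\item If $S\vdash z$ is a rule of cost $\gamma$ in $\sA$, then
\begin{equation}
\label{eq:lift}
\bigl\{(y,\{i,j\}):y\in S\bigr\}\vdash(z,\{i,j\})
\end{equation}
is a rule of cost $\gamma$ in $\sA\times\sK_h$.
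\item If $\sA$ has a basis whose first letter has the point~$z$, then
\begin{equation}
\label{eq:trans}
\bigl\{(z,\{i,j\}),(z,\{i,k\})\bigr\}\vdash(z,\{j,k\})
\end{equation}
is a rule of cost zero in $\sA\times\sK_h$.
\end{enumerate}
\end{proposition}

\begin{proof}
For~\eqref{eq:lift}, let $\Lambda$ and $\Upsilon$ be the chains of the given
rule, and let $B$ be a basis of~$\sA$. The inner chain is $\Lambda\times[i,j]$.
The outer chain is $\Upsilon\times[i,j]$, followed by $B\times[i,l]$ for each
$l\notin\{i,j\}$. Their weights add up to $h\,r(\sA)-\gamma$.

For~\eqref{eq:trans}, let $B$ be the given basis, let $\ell$ be its first letter,
and let $\Upsilon$ be the rest of it, so that the kernels of~$\Upsilon$
contain~$z$. The inner chain is $(\ell,[i,j])$, $(\ell,[i,k])$. The outer chain
is $\Upsilon\times[i,j]$, followed by $\Upsilon\times[i,k]$ and then by
$B\times[i,l]$ for each $l\notin\{i,j,k\}$. Their weights add up to
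$h\,r(\sA)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:integer}}
\label{sec:proof}

\begin{table*}[t]
\renewcommand{\arraystretch}{1.2}
\caption{The rows that define the system $\sA_t$, where $a=t(t+1)/2$}
\label{tab:rows}
\centering
\begin{tabular}{c|l|l|l}
\hline
Row & Points $z_1,\ldots,z_k$ & Weights $\omega_1,\ldots,\omega_k$ &
Remainder $\omega_{k+1}$\\
\hline
1 & $v_{00}$ & $2a$ & $6a$\\
2 & $d_{00}$ & $a-t$ & $7a+t$\\
3 & $f_{00}$ & $a$ & $7a$\\
4 & $v_{00},\ v_{10},\ d_{00}$ & $2a,\ \ 2a,\ \ 0$ & $4a$\\
5 & $v_{00},\ v_{01},\ f_{00}$ & $2a,\ \ 2a,\ \ 0$ & $4a$\\
6 & $d_{00},\ f_{00},\ f_{10},\ d_{01}$ & $a-t,\ \ a,\ \ a,\ \ 0$ & $5a+t$\\
7 & $v_{00},\ d_{00},\ f_{10},\ v_{11}$ & $2a,\ \ a-t,\ \ a,\ \ a$ & $3a+t$\\
8 & $v_{00},\ f_{00},\ v_{01}$ & $2a,\ \ a,\ \ a$ & $4a$\\
9 & $v_{10},\ d_{00},\ f_{00},\ v_{01},\ v_{00}$ &
$2a,\ \ a-t,\ \ a,\ \ a+t-1,\ \ a+1$ & $2a$\\
10 & $v_{00},\ v_{10},\ v_{01},\ v_{11}$ & $2a,\ \ 2a,\ \ 2a,\ \ 2a$ & $0$\\
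\hline
\end{tabular}
\end{table*}

Fix a real number $t>5$ and put $a=t(t+1)/2$. We define a system $\sA_t$ of
rank~$8a$ with thirteen points: a point~$\infty$ and the points $v_{\mu\nu}$,
$d_{\mu\nu}$, and $f_{\mu\nu}$, where the subscripts $\mu$ and $\nu$ are integers
modulo~$2$.

Each row of Table~\ref{tab:rows} has four \emph{shifts}, which are obtained by
adding a fixed pair $(\mu,\nu)$ to all its subscripts. Given a shift
$z_1,\ldots,z_k$ of a row, put $z_{k+1}=\infty$. For every $i\leq k+1$ with
$\omega_i\neq 0$ we introduce a letter with point~$z_i$, kernel
$\{z_1,\ldots,z_{i-1}\}$, and weight~$\omega_i$. Letters from different rows or
shifts are regarded as distinct, so there are $4\cdot 35=140$ of them.

In each row the weights and the remainder add up to~$8a$, so the letters of each
shift form a basis. By Rows~1--3, every point other than~$\infty$ is the point of
the first letter of a basis. Each shift of Rows~1--9 also provides the rule
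\begin{equation}
\label{eq:rowrule}
\{z_1,\ldots,z_{k-1}\}\vdash z_k\quad\text{of cost $\omega_k$,}
\end{equation}
whose inner chain consists of the first $k-1$ letters and whose outer chain is
the letter at~$\infty$.

Let $\sB_t=\sA_t\times\sK_2$. This system has rank~$16a$, and its graph~$G$ has
$840$ vertices and does not depend on~$t$. We claim that
\begin{equation}
\label{eq:claim}
\Sigma(\sB_t)=\log(16a)\iff\text{$t$ is an integer.}
\end{equation}

Let us first see why this implies the theorem. The weight $w(g)$ of a vertex
of~$G$ is an entry of the table, which is written there as $ca+\beta$ with
$c\in\{1,\ldots,7\}$ and $\beta\in\{0,1,-t,t-1,t\}$. Put $q(g)=2c$ and
\begin{equation}
\tilde{w}(g)=\frac{2w(g)}{a+t},\qquad
\theta(g)=\frac{\log\tilde{w}(g)}{\log q(g)}.
\end{equation}
Every entry satisfies $\beta<ct$, so $\tilde{w}(g)<q(g)$. Since $t>5$, we also
have $w(g)\geq a-t>(a+t)/2$, so $\tilde{w}(g)>1$. Hence $0<\theta(g)<1$, and we
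may let $W_{t,\delta}$ be the channel of Section~\ref{sec:channel} for $G$, $q$,
and~$\theta$.

The coefficients $c$ add up to~$8$ in each of the $40$ shifted rows, so the
channel has $40\cdot 16\cdot 6=3840$ inputs and $3840+840=4680$ outputs. Its
support does not depend on $(t,\delta)$, and its transition probabilities are
definable. We have $W_{t,\delta}(x|x)\geq(1-\delta)\theta(g)$ for $x=(g,u)$, and
$\theta(g)\to 1$ as $t\to\infty$. This proves the first part of the theorem. By
Theorem~\ref{thm:weighted},
\begin{equation}
\lim_{\delta\to 0}\Ceo(W_{t,\delta})=\Sigma(G,\tilde{w})
=\Sigma(\sB_t)+\log\frac{2}{a+t}.
\end{equation}
Because $a/(a+t)=(t+1)/(t+3)$, the second part follows from~\eqref{eq:trivial}
and~\eqref{eq:claim}.

It remains to prove~\eqref{eq:claim}. If $t$ is an integer, then $\sA_t$ has a
representation, which is given in Appendix~\ref{app:rep}. By
Proposition~\ref{prop:rank} all the powers of $\sB_t$ are then tight, so
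$\Sigma(\sB_t)=\log(16a)$.

Conversely, assume that $\Sigma(\sB_t)=\log(16a)$. Then
$\sA_t\times\sK_2^{\,n}$ is a factor of the tight system $\sB_t^{\,n}$, so
$\sA_t$ is stable. We fix an integer $s\geq 2$ and deduce~\eqref{eq:key}.

Consider the grid whose \emph{nodes} are the pairs $(j,l)$ with
$0\leq j,l\leq s$. A horizontal \emph{link} joins $(j,l)$ to $(j+1,l)$, and a
vertical link joins $(j,l)$ to $(j,l+1)$. We give the node $(j,l)$ and these two
links the \emph{types} $v_{jl}$, $d_{jl}$, and $f_{jl}$, respectively, with the
subscripts read modulo~$2$. The four nodes and the four links of a unit square
have eight different types. Number the unit squares $1,\ldots,h$, where $h=s^2$.

By Theorem~\ref{thm:stable}, the system $\sA_t\times\sK_h$ is stable. We build a
derivation in it step by step. For $i,i'\in\{0,\ldots,h\}$ and a point
$z\neq\infty$, write $i\sim_z i'$ if $i=i'$ or if $(z,\{i,i'\})$ has been derived
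so far. After each step we apply~\eqref{eq:trans} as often as possible, so that,
at no cost, every $\sim_z$ remains an equivalence relation. By~\eqref{eq:lift},
each rule $S\vdash z$ in~\eqref{eq:rowrule} lets us establish $i\sim_z i'$, at
the cost of that rule, as soon as $i\sim_y i'$ for all $y\in S$. A step whose
conclusion has already been derived is skipped. All the costs are nonnegative, so
this can only make the derivation cheaper.

We begin by gluing the squares together. If a node of type~$z$ lies in $b$
squares, we make these squares equivalent under~$\sim_z$ by using Row~1 $b-1$
times. The numbers $b$ add up to~$4h$, so the cost is at most
\begin{equation}
\label{eq:glue}
2a\bigl(4h-(s+1)^2\bigr).
\end{equation}
Two squares that share a link of type~$z$ share its two end nodes, so Rows~4
and~5 make them equivalent under~$\sim_z$ at no cost.

Say that a node or a link of type~$z$ is \emph{cleared} if $i\sim_z 0$ for some
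square~$i$ that contains it. Because of the gluing, this then holds for every
square that contains it. We may now place a row of the table anywhere in the
grid, by reading its subscripts as offsets from some node~$(j,l)$. If the nodes
and links named in this way all exist, then they lie in a common square~$i$. If,
moreover, all but the last of them are cleared, then the shift of the row by
$(j,l)$, applied to the pair $\{0,i\}$, clears the last one. We clear the whole
grid in five stages.
\begin{enumerate}
\item With Rows~1--3 we clear the nodes $(0,0)$ and $(s,0)$, the $s$ horizontal
links at height $l=0$, and all the $s(s+1)$ vertical links. This costs
$4a+s(a-t)+s(s+1)a$.
\item Row~6 clears the top link of a square once its three other links are
cleared. Working upwards, we clear all the remaining links at no cost.
\item Now that the links are cleared, Row~7 leads from the node $(j,l)$ to the
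node $(j+1,l+1)$. We use it to clear $(1,1),\ldots,(s-1,s-1)$ at a cost of $a$
each.
\item Row~8 leads from $(j,l)$ to $(j,l+1)$. We use it to clear the nodes $(j,l)$
with $l>j$ and the nodes $(s,l)$ with $l\geq 1$, again at a cost of $a$ each.
\item There remain the $\binom{s}{2}$ nodes $(j,l)$ with $l<j<s$. Row~9 clears
$(j,l)$ once $(j+1,l)$ and $(j,l+1)$ are cleared. Taking these nodes by
decreasing~$j$, and for each~$j$ by decreasing~$l$, we clear them at a cost of
$a+1$ each.
\end{enumerate}
Stages~3--5 treat $(s+1)^2-2$ nodes, so the five stages together cost at most
\begin{multline}
\label{eq:clear}
4a+s(a-t)+s(s+1)a+\bigl((s+1)^2-2\bigr)a+\binom{s}{2}\\
=2a(s+1)^2+a-st+\binom{s}{2}.
\end{multline}

Every square has one node of each of the four types, so the derivation now
contains all the points $(v_{\mu\nu},\{0,i\})$ with $1\leq i\leq h$. These are
the points of the product of the basis in Row~10 with the basis
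$[0,1],\ldots,[0,h]$, which is a chain of weight~$8ah$.
Theorem~\ref{thm:chainrule}, together with~\eqref{eq:glue} and~\eqref{eq:clear},
therefore gives
\begin{equation}
8ah\leq 8ah+a-st+\binom{s}{2}.
\end{equation}
This is~\eqref{eq:key}, which says that $(t-s)(t-s+1)\geq 0$. For
$s=\lceil t\rceil$ it forces $t$ to be an integer.\qed

\section{Concluding Remarks}
\label{sec:remarks}

\begin{enumerate}
\item The proof of Theorem~\ref{thm:noformula} uses the formula only through its
limit as $\delta\to 0$. It thus also excludes any finite-letter formula whose
error on $W_{t,\delta}$ tends to zero with~$\delta$ for every sufficiently
large~$t$. Nor is the choice of $\exp$ as the only transcendental function
important. An o-minimal expansion of the real field remains o-minimal when $\exp$
is added~\cite{speissegger}, so $\Ceo$ is not definable in any such expansion.

\item The phenomenon is also visible at positive noise. Choose finitely many
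consecutive integers larger than~$5$, and choose $\eta>0$ smaller than the gap
in~\eqref{eq:main} at each of the half-integers between them. For sufficiently
small~$\delta$, the difference
\begin{equation}
\Ceo(W_{t,\delta})-\log\frac{32(t+1)}{t+3}-\eta
\end{equation}
is negative at these integers and positive at these half-integers. So the number
of its sign changes is unbounded, although the alphabets and the support are
fixed.

\item The Sperner capacity within a type, $\Sigma(G\,|\,P)$, is the limit as
$\eta\to 0$ of the limit superior of the largest rate of an independent set
in~$G^n$ whose words have empirical distributions within $\eta$
of~$P$~\cite{gkv94}. The construction leading to~\eqref{eq:class} converts chains
into independent sets, and there are only polynomially many empirical
distributions. Together with the compactness of the simplex, this shows that
\begin{equation}
\Sigma(G,w)=\sup_P\Bigl\{\Sigma(G\,|\,P)+\sum_g P(g)\log w(g)\Bigr\}.
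\end{equation}
By~\eqref{eq:claim}, the function $P\mapsto\Sigma(G\,|\,P)$ of our $840$-vertex
graph is therefore not definable either.

\item Our results concern formulas and not algorithms. They do not decide whether
$\Ceo$ or $\Csp$ can be computed to any prescribed accuracy, and they do not
exclude expressions that optimize over an unbounded integer, such as the
blocklength in~\eqref{eq:forney}. The argument relies on the edges being
directed, and we do not obtain an analogue of~\eqref{eq:claim} for the Shannon
capacity of undirected graphs.

\item We have not tried to make the alphabets small. A formula exists for two
inputs~\cite{bls}, and none exists for $3840$ or more, since duplicating an input
does not change~$\Ceo$. We do not know whether there is one for three inputs.
\end{enumerate}

\appendices

\section{Proof of Theorem~\ref{thm:stable}}
\label{app:stable}

We show that for every system $\sB$ and every $h\geq 2$,
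\begin{equation}
\label{eq:step}
\sB\times\sK_h\times\sK_2\text{ tight}\implies
\sB\times\sK_{h+1}\text{ tight.}
\end{equation}
The theorem then follows by induction on~$h$. The case $h=2$ is immediate from
the definition, and the step from $h$ to $h+1$ is~\eqref{eq:step} with
$\sB=\sA\times\sK_2^{\,n}$.

Think of the letter $[i,j]$ as the set $\{i,j\}$ with the element~$j$ marked.
Likewise, think of a point of $\sK_h\times\sK_2$ as a $2\times 2$ rectangle in
$\{0,\ldots,h\}\times\{0,1,2\}$. A letter of this product is then a rectangle
with one marked element, and its kernel consists of the rectangles that avoid the
mark.

Write $*$ for $h+1$. Map the elements of $\{0,\ldots,h,*\}$ by
\begin{equation}
\phi(0)=(0,0),\quad\phi(*)=(0,2),\quad\phi(i)=(i,1),
\end{equation}
where $1\leq i\leq h$, and map the points of $\sK_{h+1}$ by
\begin{align}
\psi(\{i,j\})&=\{i,j\}\times\{0,1\},&&0\leq i<j\leq h,\\
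\psi(\{i,*\})&=\{0,i\}\times\{1,2\},&&1\leq i\leq h,\\
\psi(\{0,*\})&=\{0,1\}\times\{0,2\}.
\end{align}
In each of the three cases the rectangle $\psi(F)$ contains the images of the two
elements of~$F$ and no other value of~$\phi$. That is,
\begin{equation}
\label{eq:incidence}
k\in F\iff\phi(k)\in\psi(F).
\end{equation}
Send the letter $[i,j]$ to the rectangle $\psi(\{i,j\})$ with the mark~$\phi(j)$.
By~\eqref{eq:incidence}, this takes any chain $\Gamma$ in $\sB\times\sK_{h+1}$ to
a chain $\Gamma'$ of the same weight in $\sB\times\sK_h\times\sK_2$.

For $j=2,\ldots,h$ take the rectangle $\{1,j\}\times\{0,2\}$ with the
mark~$(j,2)$. These $h-1$ letters form a chain~$\Delta$, and none of their
rectangles contains a value of~$\phi$. Hence, if $B$ is a basis of~$\sB$, then
$B\times\Delta$ followed by $\Gamma'$ is a chain. The hypothesis
of~\eqref{eq:step} now gives
\begin{equation}
(h-1)\,r(\sB)+w(\Gamma)\leq 2h\,r(\sB),
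\end{equation}
so $w(\Gamma)\leq(h+1)\,r(\sB)$.\qed

\section{Proof of Theorem~\ref{thm:chainrule}}
\label{app:chainrule}

Let $z_1,\ldots,z_m$ be a derivation in a stable system~$\sA$. Let the rule
$S_i\vdash z_i$ have cost~$\gamma_i$, inner chain~$\Lambda_i$, and outer
chain~$\Upsilon_i$. Let $\Gamma$ be a chain whose points occur in the derivation.
For a letter $\ell$ of $\Gamma$ or of some~$\Lambda_i$, define
$u(\ell)\in\{1,\ldots,m\}$ by $\pi(\ell)=z_{u(\ell)}$. Note that $u(\ell)<i$
when $\ell$ belongs to~$\Lambda_i$.

We list letters of $\sA\times\sK_m$ in $2m+1$ blocks, each of which keeps the
order of the chain from which it comes:
\begin{enumerate}
\item for $i=1,\ldots,m$ in turn, the block of the letters $(\ell,[u(\ell),i])$
with $\ell$ in~$\Lambda_i$;
\item the block of the letters $(\ell,[u(\ell),0])$ with $\ell$ in~$\Gamma$;
\item for $i=1,\ldots,m$ in turn, the block of the letters $(\ell,[0,i])$ with
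$\ell$ in~$\Upsilon_i$.
\end{enumerate}
We claim that the list is a chain. Within a block, \eqref{eq:chain} holds because
it holds for the first components. So let $(\ell',[u',i'])$ belong to an earlier
block than $(\ell,[u,i])$. We must show that $i\notin\{u',i'\}$ or
$\pi(\ell')\in\kappa(\ell)$.

If the later letter is in Part~1, then $u'<i'<i$. If it is in Part~2, then $i=0$,
whereas $u'$ and $i'$ are positive. Suppose that it is in Part~3 and that
$i\in\{u',i'\}$. The earlier letter is then not in Part~3, because the other
blocks there have $u'=0$ and $i'\neq i$. Two cases remain. If $i'=i$, then
$\ell'$ belongs to~$\Lambda_i$, so $\pi(\ell')\in S_i$. If $u'=i$, then
$\pi(\ell')=z_i$. In both cases $\pi(\ell')\in\kappa(\ell)$, because $\ell$
belongs to~$\Upsilon_i$. This proves the claim.

By Theorem~\ref{thm:stable}, the system $\sA\times\sK_m$ is tight. Evaluating the
weight of the list with~\eqref{eq:rule}, we obtain
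\begin{equation}
\sum_{i=1}^m\bigl(r(\sA)-\gamma_i\bigr)+w(\Gamma)\leq m\,r(\sA),
\end{equation}
and hence $w(\Gamma)\leq\gamma_1+\cdots+\gamma_m$.\qed

\section{A Representation of $\sA_t$ for Integer $t$}
\label{app:rep}

There are $a$ pairs of integers $(i,j)$ with $1\leq i\leq j\leq t$. Let $V$ be
the binary vector space of dimension~$8a$ that has two basis vectors,
$x_{\mu\nu}(i,j)$ and $y_{\mu\nu}(i,j)$, for each such pair and each
$(\mu,\nu)$. We use the convention $x_{\mu\nu}(j+1,j)=0$. Put $V(\infty)=V$, and
let $V(v_{\mu\nu})$ be spanned by the $2a$ basis vectors with
subscript~$\mu\nu$. Let $V(d_{\mu\nu})$ be spanned by the $a-t$ vectors
\begin{equation}
\label{eq:dgen}
x_{\mu+1,\nu}(i+1,j+1)+x_{\mu\nu}(i,j),\quad 1\leq i\leq j<t,
\end{equation}
and let $V(f_{\mu\nu})$ be spanned by the $a$ vectors
\begin{equation}
\label{eq:fgen}
x_{\mu,\nu+1}(i,j)+x_{\mu\nu}(i+1,j),\quad 1\leq i\leq j\leq t.
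\end{equation}
(The vectors $y_{\mu\nu}(i,j)$ serve only to keep the nonzero weights of the same
order of magnitude.)

It suffices to show that, in each shifted row of Table~\ref{tab:rows}, each
subspace adds to the sum of its predecessors exactly as many dimensions as its
weight prescribes. The remainder is then the codimension of the whole sum, as the
letter at~$\infty$ requires. The construction is invariant under shifts, so we
only consider the unshifted rows.

In Rows~1--8 and~10, for each point other than the last points of Rows~4--8, the
first terms of its generators are distinct basis vectors that occur neither as
second terms of these generators nor in the generators of the earlier points.
Such a point adds its full dimension, in agreement with the table. We turn to the
remaining cases.

\emph{Rows 4 and 5:} The last subspace lies in the sum of the first two, so it
adds nothing.

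\emph{Row 6:} Modulo $V(f_{00})+V(f_{10})$, the generator
$x_{11}(i+1,j+1)+x_{01}(i,j)$ of $V(d_{01})$ is congruent to
\begin{equation}
x_{10}(i+2,j+1)+x_{00}(i+1,j).
\end{equation}
This vector is zero if $i=j$, and it is a generator of $V(d_{00})$ if $i<j$. So
$V(d_{01})$ adds nothing.

\emph{Row 7:} Modulo $V(f_{10})$, the vector $x_{11}(i,j)$ is congruent to
$x_{10}(i+1,j)$. The latter is zero if $i=j$, and it is congruent to
$x_{00}(i,j-1)$ modulo $V(d_{00})$ if $i<j$. So $V(v_{11})$ adds only the $a$
vectors $y_{11}(i,j)$.

\emph{Row 8:} The sum $V(v_{00})+V(f_{00})$ contains every $x_{01}(i,j)$, so
$V(v_{01})$ adds only the $a$ vectors $y_{01}(i,j)$.

\emph{Row 9:} Modulo $V(v_{10})$, the generators of $V(d_{00})$ are the $a-t$
vectors $x_{00}(i,j)$ with $j<t$. Next, $V(f_{00})$ adds $a$ dimensions, because
no $x_{01}(i,j)$ has occurred so far. This brings the dimension to $4a-t$. The
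sum of the first four subspaces is spanned by $V(v_{10})$, $V(v_{01})$, and the
vectors $x_{00}(i,j)$ with $j<t$ or $i>1$, i.e., all of them except
$x_{00}(1,t)$. Its dimension is $5a-1$, so $V(v_{01})$ adds $a+t-1$. The sum of
all five subspaces has dimension~$6a$, so $V(v_{00})$ adds $a+1$.\qed

\end{document}
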